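\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hid}{hid}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\gen}[1]{\underline{#1}}

\begin{document}
\title{Sharp Bounds on the Number of Axioms of\\ Higher-Order Equational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recent theorem of Ikebuchi gives a homological lower bound on the number of
equations needed to present a theory in simply typed lambda calculus. We show
that this bound fails as stated, and we determine the true minimum for every
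finite complete pattern rewriting system.

We then prove a lower bound with twisted coefficients, which holds in particular
for axiomatizations by pattern equations. It needs no hypothesis on the
occurrences of variables, and it improves the known bound even for first-order
theories. Finally, we show that it is optimal for one-sorted second-order
theories with a Mal'cev term: the least number of pattern axioms equals the least
positive number of generators of a relation module. This covers every finitely
based congruence permutable variety.
\end{abstract}

\section{Introduction}

Negations can be pushed to the inside of a formula by the five equations
\begin{equation}\label{eq:nnf}
\begin{gathered}
\lnot\lnot x = x,\qquad
\lnot(x\land y)=\lnot x\lor\lnot y,\qquad
\lnot(x\lor y)=\lnot x\land\lnot y,\\
\lnot\forall(\lambda z.P(z))=\exists(\lambda z.\lnot P(z)),\qquad
\lnot\exists(\lambda z.P(z))=\forall(\lambda z.\lnot P(z)).
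\end{gathered}
\end{equation}
Three of them imply the other two. Can the same theory be presented by fewer than
three equations?

For first-order theories, Malbos and Mimram \cite{mm16} and Ikebuchi \cite{ik22}
approached such questions through the critical pairs of a complete rewriting
system. The main theorem of \cite{ik25} is a higher-order version. It concerns a
complete pattern rewriting system (PRS) $R$ whose rules preserve the multiset of
free variables, and it asserts that
\begin{equation}\label{eq:old}
\#R-\rank D_2(R)\le \#E
\end{equation}
for every equation system $E$ equivalent to $R$. The rational matrix $D_2(R)$
records how often each rule is used in joining each critical pair. For
\eqref{eq:nnf}, the left-hand side of \eqref{eq:old} is $3$. Subsequent papers
compare cohomology theories of cartesian closed categories \cite{ik25b} and extend
the first-order resolutions and Morse inequalities to higher dimensions
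\cite{ik26}.

However, \eqref{eq:old} is false as stated. Let $L_i=R_i$ be the $i$-th equation of
\eqref{eq:nnf} with its free variables $\lambda$-abstracted, and let $K$ be a
variable. The single equation
\begin{equation}\label{eq:counter}
K(L_1,\dots,L_5)=K(R_1,\dots,R_5)
\end{equation}
of base type follows from \eqref{eq:nnf}. It gives back the $i$-th equation when
$K$ is replaced by the function that applies its $i$-th argument to variables.
The proof in \cite{ik25} relies on counting occurrences, and such counts change
when a substitution creates $\beta$-redexes.

In this paper, we replace \eqref{eq:old} by three results.
\begin{itemize}
\item For every finite complete PRS, we compute the \emph{exact} minimum of $\#E$.
\item For every finite complete PRS, we define a number $\mu(R)$ and prove
$\mu(R)\le\#E+\hid(E)$. The term $\hid(E)$ counts the equations hidden under free
variables, as in \eqref{eq:counter}, and vanishes when $E$ consists of equations
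between patterns. Rules may erase and duplicate variables. A computable lower
estimate of $\mu(R)$ already contains the first-order bound of \cite{ik22}, and it
can be quadratically larger.
\item We prove a converse. For one-sorted second-order theories with a Mal'cev
term, the least number of pattern equations is \emph{equal} to $\max(1,\mu(R))$.
A form of this result holds without any complete rewriting system. To our
knowledge it is new for first-order theories too.
\end{itemize}

\subsubsection*{Historical background}
The relations of a group presentation generate its relation module, so the size of
that module bounds their number. Fox's derivatives \cite{fox} make it possible to
study the module with nontrivial coefficients. Squier showed that, for a complete
string rewriting system, the critical pairs generate all relations among the
relations \cite{sq87,sq94}. This idea underlies \cite{mm16,ik22,ik25} and also our
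Section~\ref{sec:count}. General coefficients for first-order theories were studied
by Jibladze and Pirashvili \cite{jp06}. Our coefficient ring adapts to binders the
ring that universal algebra attaches to a variety \cite{fm87}.

Upper bounds have a separate history. Higman and Neumann \cite{hn52} found single
axioms for varieties of groups, and Tarski and Green determined the least number of
axioms for theories of groups and of rings; see \cite{mcn04}. Padmanabhan and
Quackenbush \cite{pq73} proved that a finitely based variety has a single axiom if
its congruences are both permutable and distributive. Minority terms were studied in
\cite{pw81}. Muro \cite{muro} characterized the finitely based abelian Mal'cev
varieties by means of a ring and a module. Our converse gives the exact number of
axioms under permutability alone. Its proof uses three classical devices: nesting
absorption laws \cite{mck70,pq73}, extracting bijections from a single identity
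\cite{hn52}, and building an abelian group from a Mal'cev term \cite{fm87}.

\subsubsection*{Outline}
Section~\ref{sec:hrs} fixes the terminology. Section~\ref{sec:main} states the main
theorem (Theorem~\ref{thm:main}) and gives examples. Section~\ref{sec:merge} treats
unrestricted equations. Section~\ref{sec:module} defines the relation module, and
Section~\ref{sec:count} presents it by critical pairs. Section~\ref{sec:malcev}
turns generators of the module into axioms. The proof of the main theorem is
completed in Section~\ref{sec:proof}.

\section{Higher-order rewriting}\label{sec:hrs}

We use the formalism of Mayr and Nipkow \cite{mn98}. Fix a finite set $\Lambda$ of
base types and a finite signature $\Sigma$ of simply typed function symbols. There
are infinitely many variables of each type. Lambda terms are kept in $\eta$-long
$\beta$-normal form, up to renaming of bound variables. In particular, $t\theta$ is
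the normalized result of applying a substitution $\theta$ to $t$.

By a \emph{term} we mean a lambda term of base type. It has the form
\[
t=h(\lambda\vec y_1.t_1,\dots,\lambda\vec y_n.t_n),
\]
where the \emph{head} $h$ is a function symbol or a variable and the
\emph{arguments} $t_i$ are terms. Positions are words of indices, with
$t|_\varepsilon=t$ and $t|_{ip}=t_i|_p$. The term $t[u]_p$ results from putting $u$
at position $p$, where variables of $u$ may be captured.

A position $p$ of $t$ is \emph{flexible} if the head at $p$ is a free variable of
$t$ and no proper prefix of $p$ has this property. It is \emph{rigid} if none of its
prefixes, including $p$, is flexible. A flexible position is \emph{simple} if the
subterm there is $X(\vec y)$, where $\vec y$ are (the $\eta$-expansions of) distinct
bound variables. A \emph{pattern} \cite{miller} is a term whose flexible positions
are all simple.

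We often use two observations. First, substitution does not change the heads at
rigid positions, and $t\theta|_p=(t|_p)\theta$ when $p$ is rigid or flexible.
Second, if $t|_p=X(\vec y)$ is simple and $\theta(X)=\lambda\vec z.v$, then
$t\theta|_p$ is just $v$ with $\vec z$ renamed to $\vec y$.

An \emph{equation} $l\approx r$ is a pair of terms of the same base type. It is a
\emph{pattern equation} if both sides are patterns. An \emph{equation system} $E$ is
a set of equations, and $\approx_E$ is the least congruence on lambda terms that
contains $E$ and is closed under substitution. An equation $s\approx t$ is
\emph{valid} in $E$ if $s\approx_E t$. Two systems are \emph{equivalent} if they have
the same valid equations. A \emph{step} by $l\approx r$ at $p$ leads from
$t[l\sigma]_p$ to $t[r\sigma]_p$, and a \emph{path} is a finite sequence of
consecutive steps.

A \emph{PRS} is a set of equations, called rules and written $l\to r$, in which $l$
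is a pattern headed by a function symbol and every free variable of $r$ occurs in
$l$. It is \emph{complete} if its steps are terminating and confluent. Then each
term $t$ rewrites to a unique \emph{normal} (irreducible) term $\hat t$. A step from
$t$ at $p$ is \emph{innermost} if the arguments of $t|_p$ are normal.

We need the following facts from \cite{mn98}.
\begin{itemize}
\item[(F1)] On terms, $\approx_E$ is the equivalence relation generated by the steps
by equations of $E$.
\item[(F2)] In a PRS, if $t\to^*t'$ and $\theta(X)\to^*\theta'(X)$ for all $X$, then
$t\theta\to^*t'\theta'$.
\item[(F3)] A finite PRS has a finite, computable set of \emph{critical peaks}
$u_1\leftarrow u\to u_2$. Here $u$ is a pattern, the first step is at the root, and
the second is at a rigid position. Suppose that $l\sigma$ is rewritten at the root
by $l\to r$, and by a different step at a rigid position of $l$. Then these two
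steps have the form $u_1\theta\leftarrow u\theta\to u_2\theta$ for a critical peak
with the same rules and positions. A terminating PRS is complete if $u_1$ and $u_2$
have a common reduct for every critical peak.
\end{itemize}

The calculus of \cite{ik25} also has product and unit types. Each of its types is
isomorphic to a finite product of product-free types. Decomposing symbols and
variables accordingly turns one equation of base type into one equation in our
sense, so nothing is lost by omitting products. Equations in \cite{ik25} also carry
typing contexts. Systems that are equivalent with contexts remain so without them,
so our lower bounds apply there. Our counterexamples to \eqref{eq:old} are valid
under both conventions.

\section{Main Theorem}\label{sec:main}

Let $R$ be an equation system. The first part of the theorem uses the following
notion.

\begin{definition}
A valid equation \emph{splits} if it has the form
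$h(\lambda\vec y_1.s_1,\dots,\lambda\vec y_n.s_n)\approx
h(\lambda\vec y_1.t_1,\dots,\lambda\vec y_n.t_n)$ with $s_i\approx_R t_i$ for all $i$.
A base type is \emph{essential} if some valid equation of that type does not split.
\end{definition}

For the other parts, we count a step with a weight that depends on its position.
Take the noncommutative ring generated by
\begin{itemize}
\item orthogonal idempotents $1_U$ ($U\in\Lambda$) with sum $1$, and
\item an element $\partial_{h,i}=1_U\partial_{h,i}1_{U'}$ for each head $h$ and
argument index $i$, where $U$ is the result type of $h$ and $U'$ is the base type of
its $i$-th argument.
\end{itemize}
Variables of the same type share the same elements $\partial_{h,i}$. If a position
$p=i_1\cdots i_k$ of a term $t$ of type $U$ lies below the successive heads
$h_1,\dots,h_k$, its \emph{weight} is
\[
w(t,p)=1_U\,\partial_{h_1,i_1}\cdots\partial_{h_k,i_k}.
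\]
Let $\partial_Xt$ be the sum of the weights of the flexible positions of $t$ with
head $X$.

\begin{definition}
The ring $A=A(R)$ is obtained by imposing, for each $l\approx r$ in $R$, the
relations
\begin{itemize}
\item[(W1)] $w(t,p)=0$ for $t\in\{l,r\}$ and each flexible position $p$ of $t$ that
is not simple;
\item[(W2)] $\partial_Xl=\partial_Xr$ for each variable $X$.
\end{itemize}
A \emph{weighting} $\omega$ assigns to the $\partial_{h,i}$ elements of a field so that
(W1) and (W2) hold when every $1_U$ is read as $1$. For a left $A$-module $M$, let
$\mu(M)$ be the least size of a generating set contained in $\bigcup_U1_UM$.
\end{definition}

With one base type, $\mu(M)$ is simply the least number of generators.

Now let $R$ be a finite complete PRS. Put
$F(R)=\bigoplus_{\rho\in R}A1_{U_\rho}\gen\rho$, where $U_\rho$ is the type of the
rule $\rho$. The \emph{count} of a step from $t$ by $\rho$ at $p$ is
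$w(t,p)\gen\rho\in F(R)$. The count of a path is the sum of the counts of its steps.

\begin{definition}\label{def:matrix}
For each critical peak $u_1\leftarrow u\to u_2$, choose paths of innermost steps from
$u_1$ and $u_2$ to $\hat u$. If all right-hand sides of $R$ are patterns, arbitrary
paths may be chosen. The \emph{weighted boundary matrix} $D(R)$ has one column for
each critical peak, namely the difference of the counts of the two paths
$u\to u_i\to^*\hat u$. Let $N(R)$ be the quotient of $F(R)$ by the submodule
generated by the columns, and put $\mu(R)=\mu(N(R))$. Evaluating $D(R)$ at a
weighting $\omega$ gives a matrix $D_\omega(R)$ over a field.
\end{definition}

\begin{definition}
A position $pi$ of a term $t$ is \emph{hidden} if $p$ is not rigid, the head at $p$ is
a variable, and $t|_{pi}$ is $R$-reducible. Let $\hid(E)$ be the total number of hidden
positions in the sides of the equations of $E$.
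\end{definition}

Thus $\hid(E)=0$ whenever no redex occurs below a free variable, and in particular
when $E$ consists of pattern equations.

\begin{definition}\label{def:malcev}
Suppose that there is one base type, and that $\Sigma$ is \emph{second-order}: its
symbols bind only variables of base type. A finite set $P$ of pattern equations is a
\emph{Mal'cev system} if there is a term $m(x,y,z)$, with no free variables other than
$x,y,z$ of base type, such that
\[
m(x,y,y)\approx_P x\approx_P m(y,y,x).
\]
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $R$ be a finite complete PRS.
\begin{itemize}
\item[(a)] The least size of an equation system equivalent to $R$ is the number of
essential base types. A system of this size can be computed from $R$.
\item[(b)] For every equation system $E$ equivalent to $R$ and every weighting
$\omega$,
\[
\#R-\rank D_\omega(R)\le\mu(R)\qquad\text{and}\qquad\mu(R)\le\#E+\hid(E).
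\]
In particular, $\mu(R)\le\#E$ if $E$ consists of pattern equations. The maximum of
$\#R-\rank D_\omega(R)$ over all weightings in all fields (taken as $0$ if there are
none) can be computed from $R$.
\item[(c)] If $R$ is a Mal'cev system, then the least size of a set of pattern
equations equivalent to $R$ is exactly $\max(1,\mu(R))$.
\end{itemize}
\end{theorem}

Suppose that the rules are pattern equations preserving the multiset of free
variables. Then the constant assignment $1\in\mathbb Q$ is a weighting, and its matrix
is $D_2(R)$. So (b) contains a corrected form of \eqref{eq:old}:
\[
\#R-\rank D_2(R)\le\#E+\hid(E).
\]
For first-order systems, the bound of \cite{ik22} is the best value given by the
constant weightings $1\in\mathbb F_p$. Indeed, the number of units in the Smith normal
form of an integer matrix is the least of its ranks modulo primes.

\begin{example}[Rules that do not preserve variables]
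Let $\rho_1,\dots,\rho_5$ be the equations \eqref{eq:nnf}, oriented from left to right,
and add
\[
\rho_6:\ x\land x\to x,\qquad \rho_7:\ x\lor x\to x.
\]
The constant $1$ is not a weighting in any field. Every step decreases the measure
given by $\|\lnot t\|=2\|t\|$ and, for the other heads,
$\|h(\dots,\lambda\vec y_i.t_i,\dots)\|=1+\sum_i\|t_i\|$. There are seven critical peaks,
all joinable, so the system is complete. Give weight $1/2$ to both arguments of
$\land$ and $\lor$, and weight $1$ to all others. Up to sign, the columns are as follows.
\[
\begin{array}{l|l}
\lnot\lnot\lnot x & 0\\
\lnot\lnot(x\land y),\quad \lnot\lnot(x\lor y) & \gen{\rho_2}+\gen{\rho_3}\\
\lnot\lnot\forall(\lambda z.P(z)),\quad \lnot\lnot\exists(\lambda z.P(z)) & \gen{\rho_4}+\gen{\rho_5}\\
\lnot(x\land x) & \gen{\rho_2}+\gen{\rho_7}-\gen{\rho_6}\\
\lnot(x\lor x) & \gen{\rho_3}+\gen{\rho_6}-\gen{\rho_7}
\end{array}
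\]
The rank is $3$, so at least $4$ pattern equations are needed. The equivalent set
$\{\rho_1,\rho_3,\rho_5,\rho_6\}$ attains the bound.
\end{example}

\begin{example}[A quadratic gain]
For unary symbols $b,a_1,\dots,a_n$, consider the first-order rules
\[
\alpha_{ij}:\ a_j(a_i(x))\to a_i(a_j(x))\quad(i<j),\qquad
\beta_i:\ b(a_i(x))\to b(x).
\]
A step either decreases the size, or keeps it and removes an inversion. The critical
peaks start at $a_k(a_j(a_i(x)))$ with $i<j<k$ and at $b(a_j(a_i(x)))$ with $i<j$, and they are
joinable. Give each $a_i$ weight $1$, and give $b$ any weight $c$. The two kinds of peaks
have columns $0$ and $\pm c\,\gen{\alpha_{ij}}$. For $c=1$, which is the case considered in
\cite{ik22,ik25}, the bound is $n$ in every characteristic. For $c=0$ it is
$n+\binom n2=\#R$, which is exact.
\end{example}

\begin{example}[Both corrections are needed]\label{ex:let}
Let $R_0=\{a_i\to b_i\mid 1\le i\le n\}$ for distinct constants $a_i,b_i$ of one base type.

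The system $R=R_0\cup\{g(x)\to x\}$ is complete and has no critical peaks, so
$\mu(R)=n+1$. It is equivalent to the single equation
\[
g(K(a_1,\dots,a_n))\approx K(b_1,\dots,b_n),
\]
as one sees by replacing $K$ first by a constant function and then by projections.
This equation has $n$ hidden positions. Hence equality holds in (b) for every $n$.

Next, add to $R_0$ the rule
\[
\mathsf{let}(\lambda\vec y.K(\vec y),x_1,\dots,x_n)\to K(x_1,\dots,x_n)
\]
instead. This system terminates: reading $\mathsf{let}$ as $\lambda K\vec x.K\vec x$ and $a_i$
as $(\lambda z.z)b_i$ turns each step into a nonempty $\beta$-reduction. It has no critical
peaks and preserves the multisets of free variables, so \eqref{eq:old} predicts $n+1$
equations. Yet it is equivalent to the $\mathsf{let}$ rule together with
\[
\mathsf{let}(\lambda\vec y.K(\vec y),a_1,\dots,a_n)\to
\mathsf{let}(\lambda\vec y.K(\vec y),b_1,\dots,b_n).
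\]
Thus \eqref{eq:old} fails even for a PRS $E$ with $\hid(E)=0$, and (W1) cannot be omitted.
\end{example}

\section{Splitting and merging equations}\label{sec:merge}

Equation \eqref{eq:counter} uses the familiar encoding of tuples in lambda calculus.
The only obstruction to this encoding comes from the base types.

\begin{proposition}\label{prop:merge}
For every finite equation system $R$, the least size of an equivalent system is the
number of essential base types. If $\approx_R$ is decidable, a system of this size can
be computed.
\end{proposition}

\begin{proof}
Let $E$ be equivalent to $R$ and have no equation of type $U$. Every step by $E$ between
terms of type $U$ takes place inside an argument. By (F1), every valid equation of type
$U$ then splits. So $E$ must have an equation of each essential type.

Conversely, start from $R$. As long as some equation splits, replace it by the equations
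$s_i\approx t_i$ between its arguments. These are valid and imply the equation they
replace. The total size of the terms decreases, so we reach an equivalent finite system
in which all equations have essential types. Let $s_1\approx t_1,\dots,s_n\approx t_n$ be
its equations of one such type $U$, and let $\vec X_i$ list the free variables of the
$i$-th one. Replace them by the valid equation
\[
K(\lambda\vec X_1.s_1,\dots,\lambda\vec X_n.s_n)\approx
K(\lambda\vec X_1.t_1,\dots,\lambda\vec X_n.t_n),
\]
where $K$ is a variable with result type $U$. Substituting
$\lambda Z_1\dots Z_n.Z_i(\vec X_i)$ for $K$ recovers $s_i\approx t_i$.
\end{proof}

\section{The relation module}\label{sec:module}

In this section $R$ is any equation system.

\begin{definition}
The \emph{relation module} $M(R)$ is the left $A(R)$-module with a generator
$[s,t]=1_U[s,t]$ for each valid equation $s\approx t$ of type $U$, subject to
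\begin{itemize}
\item[(M1)] $[s,t]+[t,u]=[s,u]$;
\item[(M2)] $[c[s]_p,c[t]_p]=w(c,p)\,[s,t]$ for each term $c$ and position $p$ of the
appropriate type;
\item[(M3)] $[s\theta,t\theta]=[s,t]$ for all $\theta$, if $s\approx t$ is a pattern equation
or belongs to $R$.
\end{itemize}
A valid equation $s\approx t$ is \emph{stable} if $[s\theta,t\theta]=[s,t]$ for all $\theta$.
\end{definition}

By (M1), we have $[t,t]=0$ and $[t,s]=-[s,t]$.

\begin{lemma}\label{lem:generate}
If $E$ is equivalent to $R$ and consists of stable equations, then $\mu(M(R))\le\#E$.
\end{lemma}

\begin{proof}
By (F1) and (M1), every generator of $M(R)$ is a sum of elements
$\pm[c[s\theta]_p,c[t\theta]_p]$ with $s\approx t$ in $E$. By (M2) and stability, such an
element equals $\pm w(c,p)[s,t]$.
\end{proof}

\section{Counting rewrite steps}\label{sec:count}

Let $R$ be a finite complete PRS. We show that $M(R)\cong N(R)$. The difficulty is that
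substitution may erase or duplicate steps that lie below a free variable. We first
isolate a class of paths whose counts survive substitution.

\begin{definition}
A term $t$ is \emph{tame} if, for each flexible position $p$, either $t|_p$ is normal or
$w(t,p)=0$ in $A$. A step from $t$ at $q$ is \emph{safe} if $t|_p$ is normal for each
flexible position $p$ that extends $q$.
\end{definition}

Patterns are tame. Innermost steps are safe, and so are all steps from patterns.

\begin{lemma}\label{lem:transport}
Let $t\to t'$ be a safe step from a tame term. Then $t'$ is tame, and for every $\theta$
there is a path $t\theta\to^*t'\theta$ with the same count as the step.
\end{lemma}

\begin{proof}
Let the step use the rule $l\to r$ at $q$.

Suppose first that $q$ is not rigid. The head at $q$ is a function symbol, so $q$ lies
strictly below a flexible position $p$. Since $t|_p$ is reducible, $w(t,p)=0$, and the step
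has count $0$. The terms $t$ and $t'$ differ only strictly below $p$, so $t'$ is tame. By (F2),
$t\theta$ rewrites to $t'\theta$ by steps at positions extending $p$. They all have count $0$,
because $w(t\theta,p)=w(t,p)$.

Suppose now that $q$ is rigid. The same rule rewrites $t\theta$ to $t'\theta$ at $q$, with the
same count. It remains to show that $t'$ is tame. Let $p$ be a flexible position of $t'$
with $w(t',p)\ne0$. If $p$ does not extend $q$, it is incomparable with $q$, and
$t'|_p=t|_p$ is normal because $t$ is tame.

Otherwise $p=qp_1p_2$ for a flexible position $p_1$ of $r$, since the heads at rigid
positions of $r$ are function symbols or bound variables. The weight $w(r,p_1)$ is a factor
of $w(t',p)$, so $p_1$ is simple by (W1). The variable at $p_1$ occurs in $l$ at a simple
position $p_0$. Hence $t'|_{qp_1}$ and $t|_{qp_0}$ differ only by a bijective renaming of
variables bound in $r$ and $l$. It follows that $qp_0p_2$ is a flexible position of $t$. The
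subterm there is normal because the step is safe, and so is its renamed copy $t'|_p$.
\end{proof}

If all right-hand sides are patterns, then $p_1$ in the last paragraph is simple whatever
its weight, and the same argument shows that reducts of patterns are patterns. So every
path $u\to u_i\to^*\hat u$ allowed in Definition~\ref{def:matrix} consists of safe steps
between tame terms.

\begin{lemma}\label{lem:local}
Any two steps $t\to t_1$ and $t\to t_2$ extend to paths that have a common endpoint and
equal counts in $N(R)$.
\end{lemma}

\begin{proof}
We may assume that the steps are different. If their positions are incomparable, perform
them in both orders. Neither step changes the weight of the other.

Otherwise one position is a prefix of the other. Placing a path at position $p$ of a term
$c$ multiplies its count on the left by $w(c,p)$. We may therefore assume that the first
step is $t=l\sigma\to r\sigma$, by a rule $\rho$ at the root. Let the second step be at $q$.

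Case (1): $q$ is a rigid position of $l$. By (F3), the steps are
$u_1\theta\leftarrow u\theta\to u_2\theta$ for a critical peak, and they have the same counts as
the steps $u\to u_i$. Lemma~\ref{lem:transport} turns the chosen paths $u_i\to^*\hat u$ into
paths $u_i\theta\to^*\hat u\theta$ with the same counts. The two total counts differ by a column
of $D(R)$.

Case (2): $q=p_0q'$ for a flexible position $p_0$ of $l$, with head $X$. Write
$\sigma(X)=\lambda\vec z.v$. Since $p_0$ is simple, the second step is a renamed copy of a step
$v\to v'$ at $q'$. Let $\xi$ be the count of $v\to v'$, and let $\sigma'$ agree with $\sigma$ except
that $\sigma'(X)=\lambda\vec z.v'$. Rewriting the remaining copies of $v$ and then applying $\rho$
gives a path
\[
t\to t_2\to^*l\sigma'\to r\sigma'\qquad\text{with count }(\partial_Xl)\xi+\gen\rho.
\]
On the other side, we go from $r\sigma$ to $r\sigma'$ by treating each flexible position $p$ of $r$
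in turn. If $p$ is simple with head $X$, we make one step, of count $w(r,p)\xi$. If it is simple
with another head, we do nothing. If it is not simple, (F2) provides steps at positions
extending $p$, and by (W1) both their count and $w(r,p)$ are zero. This gives a path
\[
t\to r\sigma\to^*r\sigma'\qquad\text{with count }\gen\rho+(\partial_Xr)\xi.
\]
The two counts agree by (W2).
\end{proof}

\begin{lemma}\label{lem:nu}
All paths from a term $t$ to $\hat t$ have the same count $\nu(t)$ in $N(R)$.
\end{lemma}

\begin{proof}
Use well-founded induction along $\to$. The claim is clear if $t$ is normal. Otherwise let
two paths begin with $t\to t_1$ and $t\to t_2$. Take the extensions $t_i\to^*v$ given by
Lemma~\ref{lem:local}, and fix a path $v\to^*\hat t$. By the induction hypothesis for $t_i$, the
$i$-th path has the same count as $t\to t_i\to^*v\to^*\hat t$. This count does not depend on $i$.
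\end{proof}

\begin{theorem}\label{thm:present}
There is an isomorphism $M(R)\cong N(R)$ that sends $[s,t]$ to $\nu(s)-\nu(t)$. Every valid
equation between tame terms is stable.
\end{theorem}

\begin{proof}
Put $\Phi(s,t)=\nu(s)-\nu(t)$ for $s\approx_Rt$, and note that $\hat s=\hat t$. By Lemma~\ref{lem:nu},
any path from $s$ to $t$ has count $\Phi(s,t)$.

Clearly $\Phi$ satisfies (M1). It satisfies (M2) because
$\nu(c[s]_p)=w(c,p)\nu(s)+\nu(c[\hat s]_p)$, and likewise for $t$. For a rule $\rho:l\to r$ we have
$\Phi(l\theta,r\theta)=\gen\rho$ for all $\theta$. If $t$ is tame, Lemma~\ref{lem:transport} applied
along an innermost path from $t$ to $\hat t$ gives
\[
\nu(t\theta)=\nu(t)+\nu(\hat t\theta).
\]
Hence $\Phi(s\theta,t\theta)=\Phi(s,t)$ whenever $s$ and $t$ are tame. In particular $\Phi$ satisfies
(M3), and it defines a homomorphism $M(R)\to N(R)$.

Define $\Psi:F(R)\to M(R)$ by $\Psi(\gen\rho)=[l,r]$ for $\rho:l\to r$. By (M1)--(M3), it sends the
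count of any path from $s$ to $t$ to $[s,t]$. So it kills the columns of $D(R)$ and is defined on
$N(R)$. Now $\Phi\Psi(\gen\rho)=\gen\rho$ and $\Psi\Phi[s,t]=[s,\hat s]-[t,\hat t]=[s,t]$. Thus $\Phi$ is an
isomorphism, and the last assertion follows from the preceding paragraph.
\end{proof}

\section{Theories with a Mal'cev term}\label{sec:malcev}

Let $P$ be a Mal'cev system with term $m$. We do not assume completeness, and ``valid''
means valid in $P$. Our aim is to construct a set of axioms from a set of generators of
$M(P)$.

Since $\Sigma$ is second-order, all bound variables of a pattern have base type, and any term
whose free variables have base type is a pattern. Also, substituting patterns for free
variables of base type in a pattern gives a pattern. Put
\[
d(x,y,z)=m(x,m(y,y,y),z).
\]
The \emph{Mal'cev laws for $d$}, namely $d(z,y,y)\approx z$ and $d(y,y,z)\approx z$, are valid.

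\begin{definition}
Fix a variable $z$ of base type. An \emph{absorption term} is a pattern $a$ with
$a\approx_Pz$. Its other free variables are its \emph{parameters}. We write $a(u)$ for the
result of substituting $u$ for $z$. The \emph{independence equation} $I_a$ is $a\approx a'$, where
$a'$ is a copy of $a$ with fresh parameters.
\end{definition}

Each $I_a$ is valid. It says that $a$ does not depend on its parameters. The next lemma shows
that finitely many such equations can be added to any axiom at no cost.

\begin{lemma}\label{lem:single}
Let $a_1,\dots,a_n$ be absorption terms, and let $s\approx t$ be a valid pattern equation. There
is a single valid pattern equation that implies $s\approx t$, all the $I_{a_i}$, and the Mal'cev
laws for $d$.
\end{lemma}

\begin{proof}
We may assume that $z$ does not occur in $s$ or $t$, and that the list $a_1,\dots,a_n$ contains
\[
m(y,y,z),\quad m(z,y,y),\quad d(y,y,z),\quad d(z,y,y).
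\]
Define the absorption terms $g=d(s,t,z)$ and $b_i=d(x,a_i(x),z)$, where $x$ is fresh. Let
$c_1,\dots,c_L$ be the palindromic list
\[
a_1,b_1,\dots,a_n,b_n,\ g,\ b_n,a_n,\dots,b_1,a_1,
\]
with parameters renamed so that no two entries share one. We claim that the valid pattern
equation
\begin{equation}\label{eq:single}
c_1(c_2(\cdots c_L(z)\cdots))\approx z
\end{equation}
is as required.

Let $S$ be the set of terms modulo the consequences of \eqref{eq:single} alone. Each
assignment of lambda terms to the parameters of $c_j$ defines a map $S\to S$, with $z$ as the
argument. Let $C_j$ be the nonempty set of these maps. Then $C_j=C_{L+1-j}$. Since the
parameters are disjoint,
\begin{equation}\label{eq:maps}
f_1f_2\cdots f_L=\mathrm{id}\qquad\text{for all }f_1\in C_1,\dots,f_L\in C_L.
\end{equation}
Let $j\le(L+1)/2$, and suppose that $C_1,\dots,C_{j-1}$ consist of bijections. By
\eqref{eq:maps}, every composite $f_j\cdots f_{L+1-j}$ is a bijection. So the members of $C_j$ are
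surjective, and those of $C_{L+1-j}=C_j$ are injective. By induction, all the maps are
bijections. Cancelling in \eqref{eq:maps}, we find that each $C_j$ has exactly one element. In
particular, every $I_{a_i}$ follows from \eqref{eq:single}.

Let $\kappa(u)=m(u,u,u)$ for $u\in S$. The maps defined by $m(y,y,z)$ and $m(z,y,y)$ do not depend on
$y$, so we may take $y$ equal to the argument. Therefore
\[
m(v,v,u)=\kappa(u)=m(u,v,v)\qquad(u,v\in S),
\]
and $\kappa$ is a bijection. Taking $y=u$, we see that the map defined by $d(y,y,z)$ sends
$\kappa(u)$ to $m(u,\kappa(u),\kappa(u))=\kappa(u)$. Likewise, the map defined by $d(z,y,y)$ sends $\kappa(u)$
to $m(\kappa(u),\kappa(u),u)=\kappa(u)$. As $\kappa$ is surjective, both maps are the identity. These are
the Mal'cev laws for $d$.

Finally, let $\alpha_i,\beta_i,\gamma$ be the bijections defined by $a_i,b_i,g$. Taking $x=u$ gives
$\beta_i(\alpha_i(u))=d(u,\alpha_i(u),\alpha_i(u))=u$. So $\beta_i=\alpha_i^{-1}$, and \eqref{eq:maps} reduces to
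$\gamma=\mathrm{id}$. Hence $s=d(s,t,t)=\gamma(t)=t$ in $S$.
\end{proof}

Let $Q$ consist of the Mal'cev laws for $d$ and all independence equations, and write $\sim$ for
$\approx_Q$. Let $G$ be the set of $\sim$-classes of absorption terms without parameters. It is a
monoid under composition, and $\tau\in G$ acts on the $\sim$-classes of terms by $u\mapsto\tau(u)$. This
monoid measures the difference between $Q$ and $P$.

\begin{lemma}\label{lem:group}
\leavevmode
\begin{itemize}
\item[(i)] For $\tau\in G$ and any term $u$, we have $\tau(z)\sim d(\tau(u),u,z)$. Hence $\tau$ is determined
by its value at any one term.
\item[(ii)] For each valid pattern equation $s\approx t$ there is a unique $\tau_{s,t}\in G$ such that
$s\theta\sim\tau_{s,t}(t\theta)$ for all $\theta$.
\item[(iii)] $G$ is an abelian group.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The absorption term $d(\tau(y),y,z)$ is independent of $y$ modulo $\sim$. Thus
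$d(\tau(u),u,z)\sim d(\tau(z),z,z)\sim\tau(z)$.

(ii) We may assume that $z$ does not occur in $s$ or $t$. Let $\tau$ result from the absorption term
$a=d(s,t,z)$ by substituting $\lambda\vec y.z$ for each parameter. Then $\tau\in G$, and $\tau\sim a$ by
$I_a$. So $\tau(t)\sim d(s,t,t)\sim s$, and we can apply $\theta$. Uniqueness follows from (i).

(iii) Applying (ii) to $y\approx\tau(y)$ gives a left inverse of $\tau$, so $G$ is a group. Let
$\sigma,\tau\in G$. By (ii), $d(\sigma(x),y,z)\sim\sigma'(d(x,y,z))$ for some $\sigma'\in G$, and putting $z=y$ shows
that $\sigma'=\sigma$. In the same way $d(x,y,\tau(z))\sim\tau(d(x,y,z))$. Therefore
\[
\sigma(\tau(x))\sim\sigma(d(x,x,\tau(x)))\sim d(\sigma(x),x,\tau(x))
\sim\tau(d(\sigma(x),x,x))\sim\tau(\sigma(x)).\qedhere
\]
\end{proof}

We now write $G$ additively. Let $f\in\Sigma$ and $\tau\in G$. Take the pattern
$f(\lambda\vec y_1.X_1(\vec y_1),\dots,\lambda\vec y_n.X_n(\vec y_n))$, and apply $\tau$ to its $i$-th
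argument. By Lemma~\ref{lem:group}(ii), there is a unique element $\partial_{f,i}\tau\in G$ such that
\begin{equation}\label{eq:action}
f(\dots,\lambda\vec y_i.\tau(u),\dots)\sim
(\partial_{f,i}\tau)\bigl(f(\dots,\lambda\vec y_i.u,\dots)\bigr)
\end{equation}
for all $u$ and all choices of the other arguments. For a variable $h$, put $\partial_{h,i}\tau=0$.

\begin{lemma}\label{lem:chi}
These operations make $G$ an $A(P)$-module. There is a homomorphism $\chi:M(P)\to G$ with
$\chi[s,t]=\tau_{s,t}$ for every valid pattern equation $s\approx t$.
\end{lemma}

\begin{proof}
Using \eqref{eq:action} twice and Lemma~\ref{lem:group}(i), we see that each $\partial_{f,i}$ is
additive. There are no relations (W1), since $P$ consists of pattern equations. To check (W2), fix
$X$ and $\tau$, and let $\theta$ replace $X$ by $\lambda\vec y.\tau(X(\vec y))$. Induction on the rigid part
of a pattern $t$, using \eqref{eq:action}, gives
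\[
t\theta\sim\bigl((\partial_Xt)\tau\bigr)(t).
\]
For $l\approx r$ in $P$, we have both $l\sim\tau_{l,r}(r)$ and $l\theta\sim\tau_{l,r}(r\theta)$. So the elements
$(\partial_Xl)\tau+\tau_{l,r}$ and $\tau_{l,r}+(\partial_Xr)\tau$ both send $r$ to $l\theta$. They are equal by
Lemma~\ref{lem:group}(i), which proves (W2).

For an arbitrary valid equation $s\approx t$, choose a fresh variable $x_0$ of base type. Let
$s^\circ$ and $t^\circ$ result from substituting $\lambda\vec y.x_0$ for every free variable of non-base
type. They are patterns, and we put $\chi[s,t]=\tau_{s^\circ,t^\circ}$. By Lemma~\ref{lem:group}, this is the
only element of $G$ that sends $t^\circ$ to $s^\circ$, and it does not depend on the choice of $x_0$.

Relation (M1) is then clear. It suffices to check (M2) for positions of length one, since the
general case follows by induction. If the head of $c$ is a function symbol, it binds only variables
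of base type, so the operation $\circ$ commutes with it, and (M2) follows from \eqref{eq:action}. If
the head is a variable, then $(c[s]_i)^\circ=x_0=(c[t]_i)^\circ$, and both sides of (M2) are zero.
Finally, let $s$ and $t$ be patterns. The pair $(s\theta)^\circ,(t\theta)^\circ$ is an instance of the pair
$s,t$, so $\chi[s\theta,t\theta]=\tau_{s,t}$ for every $\theta$. This proves (M3) and the formula for $\chi$.
\end{proof}

\begin{theorem}\label{thm:malcev}
For every Mal'cev system $P$, the least size of a set of pattern equations equivalent to $P$ is
$\max(1,\mu(M(P)))$.
\end{theorem}

\begin{proof}
Let $k=\max(1,\mu(M(P)))$. The empty system has no Mal'cev term, since $m(x,y,y)=x$ would force
$m(x,y,z)=x$. Together with Lemma~\ref{lem:generate} and (M3), this shows that at least $k$ equations
are needed.

Choose generators $g_1,\dots,g_k$ of $M(P)$, and represent $\chi(g_j)$ by an absorption term $\tau_j$
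without parameters. All equations of
\[
Q'=Q\cup\{\tau_1(z)\approx z,\dots,\tau_k(z)\approx z\}
\]
are valid. The set $H=\{\tau\in G\mid\tau(z)\approx_{Q'}z\}$ is a subgroup of $G$. By
Lemma~\ref{lem:group}(i), $\tau$ belongs to $H$ as soon as $\tau(u)\approx_{Q'}u$ for one term $u$. So
\eqref{eq:action} shows that $H$ is a submodule. It contains each $\chi(g_j)$, and hence the whole image
of $\chi$. For $l\approx r$ in $P$ we obtain
\[
l\sim(\chi[l,r])(r)\approx_{Q'}r.
\]
Thus $Q'$ implies $P$.

Since $P$ is finite, its derivation from $Q'$ uses only finitely many independence equations. By
Lemma~\ref{lem:single}, one valid pattern equation implies all of these, the Mal'cev laws for $d$, and
$\tau_1(z)\approx z$. This equation and $\tau_2(z)\approx z,\dots,\tau_k(z)\approx z$ form a system equivalent
to $P$.
\end{proof}

Over a first-order signature, the pattern equations are the ordinary identities. They have the same
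first-order consequences in both logics, because every algebra extends to a model of lambda calculus
by taking full function spaces. Moreover, a variety has a Mal'cev term exactly when it is congruence
permutable \cite{fm87}. This gives the following.

\begin{corollary}
If a congruence permutable variety of finite signature is defined by a finite set $P$ of identities,
then its smallest equational basis has $\max(1,\mu(M(P)))$ elements. In particular, it has a single
axiom if and only if $M(P)$ is cyclic.
\end{corollary}

\begin{example}
Suppose that a Mal'cev system also has a majority term $q(x,y,z)$, and add the laws
$q(x,y,y)\approx y$, $q(y,x,y)\approx y$, $q(y,y,x)\approx y$ to it. By (W2) for $x$, all three derivatives
of $q$ vanish. Then (W2) for $y$ gives $0=1$. So the relation module is zero, and one axiom suffices.
This recovers the theorem of \cite{pq73} and extends it to signatures with binders.
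\end{example}

\begin{example}
Suppose that $\Sigma$ is first-order and that a Mal'cev system has a term $o$ with
$f(o,\dots,o)\approx_Po$ for every $f\in\Sigma$. This holds for groups, for loops, and for all idempotent
theories. Substituting $o$ for all variables and using (M1)--(M3), we see that the elements
$[f(o,\dots,o),o]$ generate $M(P)$. Hence $\#\Sigma$ axioms suffice, however large $P$ is.
\end{example}

\section{Proof of Main Theorem}\label{sec:proof}

Let $R$ be a finite complete PRS. The relation $\approx_R$ is decidable by normalization, so part (a) is
Proposition~\ref{prop:merge}. By Theorem~\ref{thm:present} we have $\mu(R)=\mu(M(R))$, so part (c) follows
from Theorem~\ref{thm:malcev}. Part (b) is the content of the next two lemmas.

\begin{lemma}
If $E$ is equivalent to $R$, then $\mu(R)\le\#E+\hid(E)$.
\end{lemma}

\begin{proof}
We may assume that $E$ is finite, and we use induction on $\hid(E)$. If $\hid(E)=0$, then the subterms
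at all flexible positions are normal, so all sides of $E$ are tame. The claim follows from
Theorem~\ref{thm:present} and Lemma~\ref{lem:generate}.

Otherwise choose a hidden position $q$ of maximal length in a side $t$ of an equation, and put $v=t|_q$.
Replace this side by $t[\hat v]_q$ and add the equation $v\approx\hat v$. The resulting system $E'$ is valid
and implies $E$, so it is equivalent to $R$. The term $\hat v$ has no hidden position because it is normal.
The term $v$ has none by the maximality of $q$. Every hidden position of $t[\hat v]_q$ is a proper prefix
of $q$ or is incomparable with $q$, and was already hidden in $t$. Hence $\hid(E')\le\hid(E)-1$ and
$\#E'\le\#E+1$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}
Every weighting $\omega$ satisfies $\#R-\rank D_\omega(R)\le\mu(R)$. The maximum of the left-hand side
is computable.
\end{lemma}

\begin{proof}
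Let $\omega$ take values in a field $\Bbbk$, and let $V$ be the vector space with basis $v_U$
($U\in\Lambda$). Let $1_U$ act as the projection onto $\Bbbk v_U$, and let
$\partial_{h,i}=1_U\partial_{h,i}1_{U'}$ send $v_{U'}$ to $\omega(\partial_{h,i})v_U$. This makes $V$ an $A$-module. A
homomorphism $N(R)\to V$ is given by $\gen\rho\mapsto c_\rho v_{U_\rho}$, where the row vector $(c_\rho)$
annihilates $D_\omega(R)$. So
\[
\dim_\Bbbk\Hom_A(N(R),V)=\#R-\rank D_\omega(R).
\]
Such a homomorphism is determined by its values on $\mu(R)$ generators, and each of these values lies
in a fixed line $\Bbbk v_U$. This proves the inequality.

Only finitely many $\partial_{h,i}$ occur in (W1), (W2) and $D(R)$. Regard them as commuting indeterminates
over $\mathbb Z$, and read each $1_U$ as $1$. For $1\le j\le\#R$, let $J_j$ be the ideal generated by the
relations (W1), (W2) and by the minors of $D(R)$ of order $\#R-j+1$. A weighting with
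$\#R-\rank D_\omega(R)\ge j$ exists exactly when $J_j$ has a zero in some field, that is, when $1\notin J_j$.
Ideal membership in polynomial rings over $\mathbb Z$ is decidable \cite{asch}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks and future work}

The number of axioms of a higher-order theory depends on what is accepted as one axiom. For arbitrary
equations it is the number of essential base types. For pattern equations it is bounded below by the
number of generators of the relation module, and for Mal'cev systems the module determines it.

Two questions remain. First, $N(R)$ has an explicit finite presentation, but the ring $A(R)$ is
noncommutative, and we have no algorithm for $\mu(R)$ itself. What we compute is the best estimate given
by weightings. Second, the converse is proved only under the hypotheses of Definition~\ref{def:malcev}.
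Outside them, the module can vanish for a nontrivial theory, as it does for the $\mathsf{let}$ rule of
Example~\ref{ex:let}. It would be interesting to know whether a weaker condition than a Mal'cev term
suffices, and whether weights that depend on binders extend the converse to signatures of all orders.

\end{document}
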